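\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ddc}{dd^{c}}
\newcommand{\oB}{\overline{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Prescribed scalar curvature on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the scalar curvature of K\"ahler metrics on open complex manifolds. We show that on a Stein manifold of dimension at least two every smooth function occurs, and that solutions of the corresponding equation have a Runge approximation property. We start from:
\begin{itemize}
\item a connected, non-compact complex manifold $X$ of dimension $n$;
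\item a K\"ahler form $\omega$ on $X$;
\item a smooth real function $h$ on $X$.
\end{itemize}
Write $\ddc=i\partial\overline{\partial}$. For a K\"ahler form $\omega=ig_{i\bar j}\,dz_{i}\wedge d\bar z_{j}$ put
$$ \Delta=g^{i\bar j}\partial_{i}\partial_{\bar j},\qquad S(\omega)=-\Delta\log\det(g_{i\bar j}). $$
We call $S(\omega)$ the scalar curvature; it is half the Riemannian one. The problem is to find a smooth function $\phi$ on $X$ with
\begin{equation}\label{eq:main}
\omega+\ddc\phi>0,\qquad S(\omega+\ddc\phi)=h.
\end{equation}
This is a determined, nonlinear elliptic equation of order four. Nothing is assumed about $h$, or required of $\phi$, at infinity.

The Riemannian form of the question goes back to Kazdan and Warner \cite{KW1}, \cite{KW2}. They showed that on a connected non-compact manifold which is an open subset of a compact one, of dimension at least three, every smooth function is a scalar curvature. They conjectured the same for all open manifolds of these dimensions, and a proof is given in \cite{Flex}. Bland and Kalka \cite{BK} constructed complete metrics of constant negative scalar curvature on all such manifolds. The K\"ahler problem is much more constrained, since the complex structure is fixed and there is only one unknown function. Already for $X=\bC$ it has no solution if $h\leq -1$, by the lemma of Ahlfors \cite{Ah}. The volume form version of that lemma shows that $\bC^{n}$ has no K\"ahler metric, complete or not, with Ricci curvature at most $-1$.

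Most of the literature on (\ref{eq:main}) treats compact manifolds, where existence is tied to stability conditions; see \cite{CC}, \cite{Sha}. On open manifolds the known constructions use special geometry. Cheng and Yau \cite{CY} and Mok and Yau \cite{MY} found complete K\"ahler--Einstein metrics on bounded pseudoconvex domains, and there are many examples with symmetry, as in \cite{HS}. For non-constant $h$ the closest work that we know is that of Wu and Zhang \cite{WZ} and Yu \cite{Yu}. They prescribe the Chern scalar curvature in a conformal class, under hypotheses on the background metric and on $h$. When $n\geq2$ a non-constant conformal change destroys the K\"ahler condition, so those results do not apply to (\ref{eq:main}).

The convexity that we need is expressed by the following definition.
\begin{defn}
A {\rm convex exhaustion} of $X$ is a smooth, proper, plurisubharmonic function $\rho:X\rightarrow[0,\infty)$ which is strictly plurisubharmonic wherever it is positive. Its {\rm core} is the compact set $K=\rho^{-1}(0)$, which may be empty.
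\end{defn}
A Stein manifold has a convex exhaustion with empty core. We will prove
\begin{thm}\label{thm:main}
Suppose that $n\geq 2$, that $X$ has a convex exhaustion with core $K$, and that $S(\omega)=h$ almost everywhere on $K$. Then (\ref{eq:main}) has a smooth solution $\phi$ on $X$, which can be taken arbitrarily small in $C^{3}(K)$. If $S(\omega)=h$ on a neighbourhood of $K$ then, for any $k$, it can be taken arbitrarily small in $C^{k}(K)$.
\end{thm}
Here ``almost everywhere'' refers to the volume measure of $X$, and the $C^{k}(K)$ norm is the supremum over $K$ of the derivatives of order at most $k$, measured in a fixed background metric.
\begin{cor}\label{cor:stein}
Let $X$ be a Stein manifold of dimension at least two and $h$ any smooth function on $X$. Then every class in $H^{2}(X;\bR)$ contains a K\"ahler form with scalar curvature $h$. The same holds for every K\"ahler class on a non-compact strongly pseudoconvex manifold of dimension at least two.
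\end{cor}
\begin{cor}\label{cor:runge}
Let $n\geq2$, let $h$ be smooth on $\bC^{n}$ and let $K\subset\bC^{n}$ be compact and polynomially convex. Any smooth strictly plurisubharmonic solution of $S(\ddc u)=h$ near $K$ can be approximated in $C^{k}(K)$, for every $k$, by solutions defined on all of $\bC^{n}$.
\end{cor}
For example, the complex hyperbolic metric on the ball is a limit of metrics on $\bC^{n}$ with the same constant scalar curvature.

One cannot add completeness to the conclusion of Theorem \ref{thm:main}, because a bounded domain has no complete K\"ahler metric with $S\geq0$ (see 5.3). Our second result says that there is no obstruction in the other direction.
\begin{thm}\label{thm:complete}
Under the hypotheses of Theorem \ref{thm:main} there is a complete K\"ahler metric $\omega+\ddc\phi$ on $X$ with scalar curvature at most $h$. If $0<b_{1}<b_{2}<\dots$ are regular values of the exhaustion $\rho$ tending to infinity, and $O$ is any open set containing the level sets $\rho^{-1}(b_{j})$, we can arrange that the scalar curvature equals $h$ outside $O$.
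\end{thm}
Thus every Stein manifold of dimension at least two, including $\bC^{n}$, has a complete K\"ahler metric with $S\leq-1$. Indeed $S$ can tend to $-\infty$ as fast as we like.

The proof builds on an idea of Kazdan and Warner \cite{KW2}. The implicit function theorem in $L^{p}$ lets one change the scalar curvature by a large amount on a set of small measure, and they use a diffeomorphism to move the unwanted part of $h$ into such a set. We need a holomorphic substitute for the diffeomorphism, on a manifold which may have no automorphisms. Section 2 contains the perturbation result. In Section 3 we extend a solution over a small ``cap''. We attach a piece of projective space to $X$ in place of the cap, and embed the cap in this piece by automorphisms of $\bC^{n}$ which squeeze it into a set of small volume. The analysis then takes place on one fixed manifold, with uniform estimates, however degenerate the resulting metric on $X$ may be. In Section 4 we exhaust $X$ by caps, in the manner of Grauert's bumping method (see \cite{F}), and obtain Theorem \ref{thm:main}. Section 5 alternates this construction with the insertion of long, negatively curved collars to give Theorem \ref{thm:complete}. The linear theory is in the Appendix.

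Equation (\ref{eq:main}) is therefore always solvable on a Stein manifold of dimension at least two. We do not decide whether such a manifold always has a metric which is both complete and of \emph{constant} scalar curvature. The collars in Section 5 give no lower bound for $S$.

\section{Small perturbations}

\subsection{Changing the curvature on a small set}

Fix $p>2n$. If $J_{N}$ is a sequence of complex structures we write $\ddc_{N}$ for the corresponding operators.

\begin{prop}\label{prop:ift}
Let $(M,J,\omega)$ be a K\"ahler manifold of dimension $n$ with no compact component, and let $\Omega\subset M$ be a relatively compact open set with smooth boundary. Let $(J_{N},\omega_{N})$ be K\"ahler structures on $M$ converging smoothly on compact sets to $(J,\omega)$. Let $h_{N}$ be uniformly bounded measurable functions on $\Omega$ which converge almost everywhere to $S(\omega)$. Then for large $N$ there are functions $\phi_{N}$, tending to zero in $W^{4,p}(\Omega)$, such that
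$$ \omega_{N}+\ddc_{N}\phi_{N}>0,\qquad S(\omega_{N}+\ddc_{N}\phi_{N})=h_{N}. $$
The function $\phi_{N}$ is smooth on any open set where $h_{N}$ is smooth. If $(J_{N},\omega_{N},h_{N})=(J,\omega,S(\omega))$ on a fixed open set, then $\phi_{N}\rightarrow0$ smoothly on compact subsets of that set.
\end{prop}

We have an embedding $W^{4,p}(\Omega)\subset C^{3,\alpha}(\overline{\Omega})$ for some $\alpha>0$. In fixed real co-ordinates the operator ${\cal S}_{N}(\phi)=S(\omega_{N}+\ddc_{N}\phi)$ has the form
$$ a_{N}(x,D\phi,D^{2}\phi)\cdot D^{4}\phi+b_{N}(x,D\phi,D^{2}\phi,D^{3}\phi), $$
where $a_{N},b_{N}$ converge smoothly to the corresponding functions for $(J,\omega)$. So for large $N$ the ${\cal S}_{N}$ are maps from a fixed ball about $0$ in $W^{4,p}(\Omega)$ to $L^{p}(\Omega)$, with uniformly bounded second derivatives. Their derivatives at $0$ converge in operator norm to the linearisation at $\omega$, which is
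\begin{equation}\label{eq:lin}
L\phi=-\Delta^{2}\phi-\langle {\rm Ric}(\omega),\ddc\phi\rangle .
\end{equation}
By Lemma \ref{lem:linear} in the Appendix, $L$ has a bounded right inverse $R$. Consider the map
$$ f\mapsto f+h_{N}-{\cal S}_{N}(Rf). $$
For large $N$ it has Lipschitz constant at most $1/2$ on a fixed ball about $0$ in $L^{p}(\Omega)$. It sends $0$ to $h_{N}-S(\omega_{N})$, which tends to zero in $L^{p}$ by dominated convergence. Hence it has a fixed point, of norm at most $2\Vert h_{N}-S(\omega_{N})\Vert_{L^{p}}$. Applying $R$ to the fixed point gives $\phi_{N}$.

For the regularity, work in $J_{N}$-holomorphic co-ordinates on a set where $h_{N}$ is smooth. Let $w$ be a local potential for the new metric $g$ and put $\ell=\log\det(g_{i\bar j})\in W^{2,p}$. For any real co-ordinate derivative $D$ we have
$$ g^{i\bar j}\ell_{i\bar j}=-h_{N},\qquad g^{i\bar j}(Dw)_{i\bar j}=D\ell . $$
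Suppose $g\in C^{k,\alpha}$, as we know for $k=1$. Then the first equation gives $\ell\in C^{k+2,\alpha}$ and the second gives $Dw\in C^{k+2,\alpha}$ (\cite{GT}, Theorem 9.19), so $g\in C^{k+1,\alpha}$. Thus $\phi_{N}$ is smooth. In the situation of the last sentence of the Proposition the interior Schauder estimates in this argument are independent of $N$. All derivatives of $\phi_{N}$ are then locally bounded, and they tend to zero since $\phi_{N}$ does.

\subsection{Extending potentials}

From now on $\rho$ is a convex exhaustion of $X$ with core $K$, and $X_{t}=\{\rho\leq t\}$. We fix a smooth convex function $\kappa$ on $\bR$ which vanishes on $(-\infty,0]$ and has $\kappa'>0$ on $(0,\infty)$. The next lemma is a standard device.

\begin{lem}\label{lem:extend}
Let $V\subset X$ be open, and let $\sigma\geq0$ be a smooth plurisubharmonic function on $V$ whose zero set $A$ is compact and contains $K$. Let $\omega$ be a K\"ahler form on $V$ and $\psi$ a smooth function near $A$ with $\omega+\ddc\psi>0$. Then there is a smooth function $\tilde\psi$ on $V$, equal to $\psi$ near $A$, with $\omega+\ddc\tilde\psi>0$.
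\end{lem}

Choose a cut-off function $\chi$, equal to $1$ near $A$, with compact support in the set where $\psi$ is given. Then $\omega+\ddc(\chi\psi)$ is positive outside a compact set $\Gamma\subset V\setminus A$. Take $m>\max_{A}\rho$ and put $w=\sigma+\gamma(\rho-m)$, with $\gamma>0$ so small that $w>0$ on $\Gamma$. The function $\kappa(w)$ is plurisubharmonic and vanishes near $A$. It is strictly plurisubharmonic on $\Gamma$, since $\Gamma$ does not meet $K$. So $\tilde\psi=\chi\psi+C\kappa(w)$ has the required properties when $C$ is large.

\medskip

In particular the lemma applies with $V=X$ and $A=X_{t}$, for $t\geq 0$, by taking $\sigma=\kappa(\rho-t)$.

\section{Caps}

\subsection{The model}

On $\bC^{n}$, with $n\geq2$, consider the quadratic form and the one-parameter group
$$ Q(z)=z_{1}z_{2}+z_{3}^{2}+\dots+z_{n}^{2},\qquad
\tau_{\lambda}(z)=(e^{\lambda}z_{1},e^{-\lambda}z_{2},z_{3},\dots,z_{n}),\quad\lambda\in\bC. $$
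The group preserves $Q$. This is the only place where the restriction on the dimension enters.

Given a point $z^{0}$ with $Q(z^{0})=0$ and a radius $r>0$, write $B_{k}$ for the open ball of radius $kr$ about $z^{0}$. Suppose we have a holomorphic chart identifying an open set in $X$ with a ball containing $\oB_{4}$. We use it to regard $\oB_{4}$ as a subset of $X$. For $\epsilon>0$ put
$$ s=\re Q+\epsilon,\qquad E=\{z\in B_{1}:s>0\}. $$

\begin{defn}
The set $E$ is a {\rm cap} for a compact set $A\subset X$ if
\begin{enumerate}
\item every point of $A\cap\oB_{4}$ with $s\geq0$ lies in $B_{1}$;
\item $s$ is negative at some point of $\partial B_{3}$.
\end{enumerate}
\end{defn}

A cap for $A$ is also a cap for every compact subset of $A$. The rest of this section is devoted to

\begin{prop}\label{prop:cap}
Let $E$ be a cap for $A$, and let $Z\subset A$ be a compact set with $s<0$ on $Z\cap\oB_{4}$. Let $\omega$ be a K\"ahler form on $X$ with $S(\omega)=h$ near $A\setminus E$. Then there are a neighbourhood $D$ of $A$ and smooth functions $\psi_{N}$ on $D$, for large $N$, such that $\omega+\ddc\psi_{N}$ is K\"ahler with scalar curvature $h$ on $D$, and $\psi_{N}\rightarrow0$ in $C^{k}(Z)$ for every $k$.
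\end{prop}

By compactness we can choose $\delta>0$ and a relatively compact open neighbourhood $D$ of $A$ such that
\begin{equation}\label{eq:D}
\overline{D}\cap\{z\in\oB_{4}:s\geq-5\delta\}\subset B_{1},\qquad S(\omega)=h\ \mbox{ on }D\setminus E .
\end{equation}
We also take $\delta$ so small that $s<-5\delta$ on $Z\cap\oB_{4}$ and at some point $q\in\partial B_{3}$. The set $D$ is the union of the open sets
$$ D_{0}=D\setminus\{z\in\oB_{4}:s\geq-4\delta\},\qquad D_{1}=\{z\in D\cap B_{4}:s>-5\delta\}. $$
Notice that $Z\subset D_{0}$ and $D_{1}\subset B_{1}$.

\subsection{An auxiliary manifold}

Write $\omega=\ddc u_{0}$ near $\oB_{4}$. For large $C$ the function
$$ C\log\frac{1+\vert z-z^{0}\vert^{2}}{1+(7r/2)^{2}} $$
is less than $u_{0}$ on $\oB_{3}$ and greater than $u_{0}$ on $\partial B_{4}$. A regularised maximum of the two gives a smooth strictly plurisubharmonic function $u$ on $\bC^{n}$, equal to $u_{0}$ near $\oB_{3}$ and to the displayed function outside $B_{4}$. So $\ddc u$ extends to a K\"ahler form $\hat\omega$ on $\bP^{n}$ which agrees with $\omega$ on $B_{3}$.

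Define open sets
\begin{align*}
M_{0}&=X\setminus\big(\{z\in\oB_{3}:s\geq-\delta\}\cup\{z\in\partial B_{3}:s\geq-5\delta\}\big),\\
M_{1}&=\bP^{n}\setminus\{z\in\oB_{3}:s\leq-2\delta\}.
\end{align*}
Each contains a copy of
$$ G=\{z\in B_{3}:-2\delta<s<-\delta\}. $$
Let $M$ be obtained from the disjoint union of $M_{0}$ and $M_{1}$ by identifying these two copies, and no other points.

\begin{lem}\label{lem:M}
The space $M$ is a Hausdorff complex manifold with no compact component.
\end{lem}

For the Hausdorff property we have to check that no boundary point of $G$, taken in $\oB_{3}$, belongs to both $M_{0}$ and $M_{1}$. A boundary point with $s=-2\delta$ has been removed from $M_{1}$. Any other has $s=-\delta$ or lies on $\partial B_{3}$, and has been removed from $M_{0}$.

Next, $M_{1}$ is connected. Indeed a component not containing $\bP^{n}\setminus\oB_{3}$ would be an open subset of $\oB_{3}$ with $s>-2\delta$ inside and $s\leq-2\delta$ on the boundary, contrary to the maximum principle. A compact component of $M$ cannot lie in $M_{0}$, since $X$ is connected and non-compact, so it would contain $M_{1}$. Take a sequence in $\bC^{n}\setminus\oB_{3}\subset M_{1}$ which tends to $q$ in $\bC^{n}$. It lies in the closed subset $M\setminus M_{0}$ of $M$ and has no limit point in $M_{1}$, because $q\notin M_{1}$. So it has no limit point in $M$, and the component containing $M_{1}$ is not compact.

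\medskip

The forms $\omega$ on $M_{0}$ and $\hat\omega$ on $M_{1}$ define a K\"ahler form $\omega_{M}$ on $M$. We write $J$ for the complex structure. The open set
$$ U=\{z\in B_{3}:-5\delta<s<-\delta\}\cup\{z\in\bC^{n}:s>-2\delta\}\subset\bC^{n} $$
embeds in $M$, the first piece going to $M_{0}$ and the second to $M_{1}$; their intersection is exactly $G$. We regard $U$ as a chart in $M$. In this chart $\omega_{M}=\ddc u$. By (\ref{eq:D}) we have $D_{0}\subset M_{0}$, and the subset $D\setminus D_{1}$ of $D_{0}$ does not meet $U$.

\subsection{Squeezing}

Let $\beta:\bR\rightarrow[0,1]$ be smooth, equal to $0$ on $(-\infty,-4\delta]$ and to $1$ on $[-3\delta,\infty)$. For positive integers $N$ define
$$ \lambda_{N}(z)=\beta(s(z))\,e^{N(Q(z)+\epsilon)},\qquad F_{N}(z)=\tau_{\lambda_{N}(z)}(z). $$
Without the cut-off these are automorphisms of a familiar kind; see Rosay and Rudin \cite{RR} for the use of such maps, and for entire maps with images of small volume. Since $\lambda_{N}$ is a function of $Q$, which $\tau_{\lambda}$ preserves, $F_{N}$ is a diffeomorphism of $\bC^{n}$. Its inverse is obtained by changing the sign of $\lambda_{N}$. We record three properties.
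\begin{itemize}
\item $F_{N}$ preserves $s$.
\item $F_{N}$ is the identity where $s\leq-4\delta$ and is holomorphic where $s>-3\delta$.
\item $F_{N}$ and $F_{N}^{-1}$ converge smoothly to the identity on compact subsets of $\{s<0\}$.
\end{itemize}
The last holds because the derivatives of $\lambda_{N}$ of order $k$ are $O(N^{k}e^{Ns})$ on compact sets.

We compensate for the cut-off by a small change of complex structure. On
$$ \Sigma=\{z\in B_{3}:-5\delta<s<-2\delta\}\subset U $$
let $J_{N}$ be the push-forward by $F_{N}$ of the standard structure of $\bC^{n}$, and put $\omega_{N}=\ddc_{N}u$. These agree with $J$ and $\omega_{M}$ outside $\{z\in B_{3}:-4\delta\leq s\leq-3\delta\}$. That set is closed in $M$, since its limit points on $\partial B_{3}$ were removed from $M_{0}$ and it does not meet $M_{1}$. So we can extend $(J_{N},\omega_{N})$ by $(J,\omega_{M})$ over the rest of $M$. The closure of $\Sigma$ in $\bC^{n}$ is a compact subset of $\{s<0\}$. Hence $(J_{N},\omega_{N})$ is a K\"ahler structure for large $N$, and converges smoothly to $(J,\omega_{M})$. The formula $\omega_{N}=\ddc_{N}u$ holds throughout $U$.

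For large $N$ the map $F_{N}$ takes $\{z\in\oB_{1}:s\leq-\delta\}$ into $B_{2}$, and so $F_{N}(D_{1})\subset U$. Define
$$ f_{N}:D\rightarrow M $$
to be the inclusion in $M_{0}$ on $D_{0}$, and the map $F_{N}:D_{1}\rightarrow U$ on $D_{1}$. The two definitions agree on $D_{0}\cap D_{1}$, where $s<-4\delta$. The map is injective because $D\setminus D_{1}$ does not meet $U$. By the definition of $J_{N}$ it is an open holomorphic embedding of $D$, with its original complex structure, in $(M,J_{N})$. Moreover
\begin{equation}\label{eq:pullback}
f_{N}^{*}\omega_{N}=\omega+\ddc v_{N},
\end{equation}
where $v_{N}$ is the smooth function equal to $0$ on $D_{0}$ and to $u\circ F_{N}-u$ on $D_{1}$.

All the images $f_{N}(D)$ lie in one compact subset of $M$, namely the union of
$$ \big(\overline{D}\setminus\{z\in B_{4}:s>-5\delta\}\big)\cup\{z\in\oB_{2}:s\leq-3\delta/2\}\subset M_{0} $$
and
$$ \bP^{n}\setminus\{z\in B_{4}:s<-3\delta/2\}\subset M_{1}. $$
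Fix a smoothly bounded, relatively compact open set $\Omega\subset M$ containing this union. Define $h_{N}$ on $\Omega$ to be $h\circ f_{N}^{-1}$ on $f_{N}(D)$ and $S(\omega_{M})$ elsewhere. These functions are uniformly bounded. The point of the construction is

\begin{lem}\label{lem:ae}
The functions $h_{N}$ converge almost everywhere to $S(\omega_{M})$.
\end{lem}

Fix $y\in\Omega$. We need only consider those $N$ for which $y\in f_{N}(D)$. The set $\{s=0\}$ in $U$ is null, and there remain three cases.

\medskip

\emph{Case 1: $y\notin U$.} Then $f_{N}^{-1}(y)=y$ lies in $D\setminus D_{1}$, so it is not in $E$, and $h_{N}(y)=S(\omega_{M})(y)$ by (\ref{eq:D}).

\medskip

\emph{Case 2: $y\in U$ and $s(y)<0$.} The point $x_{N}=F_{N}^{-1}(y)$ lies in $D_{1}\subset B_{1}$ and has $s(x_{N})<0$. So $h_{N}(y)=h(x_{N})=S(\hat\omega)(x_{N})$. Since $F_{N}^{-1}(y)\rightarrow y$, this tends to $S(\hat\omega)(y)=S(\omega_{M})(y)$.

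\medskip

\emph{Case 3: $y\in U$ and $s(y)>0$.} We claim that almost every such point belongs to only finitely many of the sets $f_{N}(D)$. We may assume $y_{1}y_{2}\neq0$. If $y\in f_{N}(D)$ then $F_{N}^{-1}(y)\in B_{1}$, so both $e^{-\lambda_{N}(y)}y_{1}$ and $e^{\lambda_{N}(y)}y_{2}$ are bounded independently of $N$. Therefore
\begin{equation}\label{eq:cos}
\vert\re\lambda_{N}(y)\vert=e^{Ns(y)}\,\vert\cos(N\im Q(y))\vert\leq C(y).
\end{equation}
The set of $\vartheta\in[0,2\pi]$ with $\vert\cos N\vartheta\vert<N^{-2}$ has measure $O(N^{-2})$. By the Borel--Cantelli lemma, almost every real $\vartheta$ satisfies $\vert\cos N\vartheta\vert\geq N^{-2}$ for all large $N$. Since $\im Q$ is a submersion away from the origin, this applies to $\vartheta=\im Q(y)$ for almost every $y$. For such $y$ the inequality (\ref{eq:cos}) fails once $N$ is large. This proves the claim, and the lemma.

\subsection{Solving the equation}

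By Lemmas \ref{lem:M} and \ref{lem:ae} we can apply Proposition \ref{prop:ift} to $(J_{N},\omega_{N},h_{N})$ on $\Omega\subset M$. The resulting function $\phi_{N}$ is smooth on $f_{N}(D)$, because $h_{N}$ is. Put
$$ \psi_{N}=v_{N}+\phi_{N}\circ f_{N}. $$
By (\ref{eq:pullback}),
$$ \omega+\ddc\psi_{N}=f_{N}^{*}(\omega_{N}+\ddc_{N}\phi_{N}). $$
This is a K\"ahler form on $D$ with scalar curvature $h_{N}\circ f_{N}=h$. On $D_{0}$ the map $f_{N}$ is the inclusion, $v_{N}=0$, and $(J_{N},\omega_{N},h_{N})=(J,\omega,S(\omega))$. So $\psi_{N}\rightarrow0$ smoothly on compact subsets of $D_{0}$, by the last part of Proposition \ref{prop:ift}. Since $Z\subset D_{0}$, Proposition \ref{prop:cap} is proved.

\section{Exhaustion}

\subsection{Crossing a level set}

The form $Q$ serves as a model at both regular and critical points of $\rho$, so changes in the topology of $X_{t}$ need no separate treatment.

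\begin{lem}\label{lem:local}
Let $x\in X$ with $\rho(x)=T>0$. There is a chart about $x$ as in 3.1 such that, for all sufficiently small $\epsilon>0$, the set $E$ contains $x$ and is a cap for $X_{T+\epsilon}$, and $\rho\geq T-\epsilon$ on $\{z\in\oB_{4}:s\geq0\}$.
\end{lem}

Take holomorphic co-ordinates $w$ centred at $x$. Strict plurisubharmonicity and Taylor's formula give
$$ \rho\geq T+\re P(w)+c\vert w\vert^{2} $$
near $0$, where $c>0$ and $P$ is a holomorphic polynomial of degree at most two with $P(0)=0$. If $dP(0)=0$ we perturb $P$ to a non-degenerate quadratic form, at the cost of reducing $c$. A linear change of co-ordinates then turns $P$ into $Q$, and we take $z^{0}=0$. If $dP(0)\neq0$ we take $z^{0}=(1,0,\dots,0)$. Here $Q(z^{0})=0$ and $dQ(z^{0})\neq0$, so by the normal form for submersions there is again a chart, taking $x$ to $z^{0}$, in which $P=Q$.

In both cases, for small $r$ and a new constant $c>0$,
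$$ \rho\geq T+\re Q+c\vert z-z^{0}\vert^{2}\quad\mbox{on }\oB_{4}. $$
Where $s\geq0$ this gives $\rho\geq T-\epsilon+c\vert z-z^{0}\vert^{2}$. The last assertion follows, and so does the first condition for a cap when $2\epsilon<cr^{2}$. The function $\re Q$ is harmonic, non-constant and zero at $z^{0}$, so it is negative somewhere on $\partial B_{3}$. This gives the second condition for small $\epsilon$. Finally $s(z^{0})=\epsilon>0$, so $x\in E$.

\begin{prop}\label{prop:step}
Let $0\leq a<b$ and let $\omega$ be a K\"ahler form on $X$ with $S(\omega)=h$ near $X_{a}$. For any $k$ and $\eta>0$ there is a smooth function $\psi$ on $X$, with $\Vert\psi\Vert_{C^{k}(X_{a})}<\eta$, such that $\omega+\ddc\psi$ is K\"ahler on $X$ and has scalar curvature $h$ near $X_{b}$.
\end{prop}

Call $t\geq a$ \emph{attainable} if the conclusion holds with $b=t$, for all $k$ and $\eta$. The attainable values form an interval, and those sufficiently close to $a$ are attainable with $\psi=0$. Suppose that their supremum $T>a$ is finite.

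By Lemma \ref{lem:local} we can cover the compact set $\rho^{-1}(T)$ by caps $E_{1},\dots,E_{m}$, with functions $s_{i}$ and parameters $\epsilon_{i}<T-a$. Fix a positive $\epsilon<T-a$ which is smaller than all the $\epsilon_{i}$. Choose $0<\mu<\epsilon$ such that the caps cover $\{\vert\rho-T\vert\leq\mu\}$, and put
$$ A_{j}=X_{T+\mu}\setminus\bigcup_{i>j}E_{i},\qquad 0\leq j\leq m. $$
Then
$$ X_{a}\subset A_{0}\subset X_{T-\mu},\qquad A_{j-1}=A_{j}\setminus E_{j},\qquad A_{m}=X_{T+\mu}. $$
The set $E_{j}$ is a cap for $A_{j}$, and $s_{j}<0$ on the part of $X_{a}$ in the corresponding ball $\oB_{4}$.

We first check that a K\"ahler potential given near $A_{j}$ can be extended over $X$. Let $V=\{\rho<T+\epsilon\}$. Define $\sigma_{i}$ on $V$ to be $\kappa(s_{i})$ in the ball $B_{4}$ of the $i$th chart, and zero elsewhere. By the first condition for a cap it vanishes outside the ball $B_{1}$, so it is smooth and plurisubharmonic. It is positive exactly on $V\cap E_{i}$. Thus $A_{j}$ is the zero set in $V$ of
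$$ \kappa(\rho-T-\mu)+\sum_{i>j}\sigma_{i}. $$
Lemma \ref{lem:extend} extends the potential from a neighbourhood of $A_{j}$ to $V$. A second application extends it from a neighbourhood of $X_{T+\mu}$ to $X$.

Since $T-\mu$ is attainable, we have a K\"ahler form $\omega+\ddc\psi$ on $X$ with scalar curvature $h$ near $A_{0}$, and with $\psi$ as small as we like in $C^{k}(X_{a})$. Suppose we have such a form for $A_{j-1}$. Apply Proposition \ref{prop:cap} to it, with $A=A_{j}$, $E=E_{j}$ and $Z=X_{a}$, and extend the resulting potential over $X$. This gives such a form for $A_{j}$. After $m$ steps we find that $T+\mu$ is attainable, which is a contradiction.

\subsection{The limit}

We use the following simple criterion. Let $t_{j}$ increase to infinity, and let $\omega_{j+1}=\omega_{j}+\ddc\psi_{j}$ be K\"ahler forms on $X$ with
\begin{equation}\label{eq:conv}
\Vert\psi_{j}\Vert_{C^{j}(X_{t_{j}})}\leq2^{-j},\qquad
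\omega_{j+1}\geq(1-4^{-j-1})\,\omega_{j}\ \mbox{ on }X_{t_{j}} .
\end{equation}
Then $\sum\psi_{j}$ converges smoothly on compact sets. The limit of the $\omega_{j}$ is at least $\frac{1}{2}\omega_{j}$ on $X_{t_{j}}$, so it is K\"ahler.

We can now prove Theorem \ref{thm:main}. Suppose first that $S(\omega)=h$ near $K=X_{0}$. Starting with $\omega_{0}=\omega$, Proposition \ref{prop:step} gives forms $\omega_{j}$ with $S(\omega_{j})=h$ near $X_{j}$ which satisfy (\ref{eq:conv}) for $t_{j}=j$. We can also make $\sum\Vert\psi_{j}\Vert_{C^{k}(K)}$ arbitrarily small. Then $\phi=\sum\psi_{j}$ is the required solution.

If we only know that $S(\omega)=h$ almost everywhere on $K$, let $h_{N}$ equal $h$ on $\{\rho<1/N\}$ and $S(\omega)$ elsewhere. These functions converge almost everywhere to $S(\omega)$. Apply Proposition \ref{prop:ift}, with the constant sequence of K\"ahler structures on $M=X$ and with $\Omega\supset X_{1}$. It gives smooth solutions of (\ref{eq:main}) near $K$ which are arbitrarily small in $C^{3}(K)$. Extending one of them by Lemma \ref{lem:extend} reduces us to the first case.

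\medskip

For Corollary \ref{cor:stein}, a Stein manifold has a positive strictly plurisubharmonic exhaustion, and every real cohomology class of degree two on it contains a K\"ahler form (see \cite{Sh}, Lemma 3). So the theorem applies with empty core. A strongly pseudoconvex manifold is one with a smooth exhaustion $\rho_{0}$ which is strictly plurisubharmonic outside a compact set. Its Remmert reduction is a Stein space, obtained by contracting a compact analytic set $K$ to finitely many points. By Cartan's Theorem B on that space there are countably many holomorphic functions $f_{i}$ on $X$, with common zero set $K$, whose differentials span the cotangent space at each point outside $K$. For large $c$ and sufficiently small $c_{i}>0$,
$$ \rho=\kappa(\rho_{0}-c)+\sum c_{i}\vert f_{i}\vert^{2} $$
is a convex exhaustion with core $K$. As $K$ has measure zero, the theorem places no condition on $h$.

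For Corollary \ref{cor:runge}, choose neighbourhoods $W_{i}$ of $K$ whose intersection is $K$. There are strictly plurisubharmonic exhaustions $w_{i}$ of $\bC^{n}$ which are negative on $K$ and positive outside $W_{i}$ (\cite{H}, Theorem 5.1.6). Then $\rho=\sum c_{i}\kappa(w_{i})$ is a convex exhaustion with core $K$, for sufficiently small $c_{i}>0$. Apply Lemma \ref{lem:extend} to the flat metric and $\psi=u-\vert z\vert^{2}$. This extends $u$ from a neighbourhood of $K$ to a strictly plurisubharmonic function on $\bC^{n}$, and Theorem \ref{thm:main} applies to the metric which it defines.

\section{Complete metrics}

\subsection{Long collars}

Our convention for the curvature tensor is
$$ R_{i\bar jk\bar l}=-\partial_{k}\partial_{\bar l}\,g_{i\bar j}+g^{p\bar q}\,\partial_{k}g_{i\bar q}\,\partial_{\bar l}\,g_{p\bar j}. $$
We write $R^{\omega}(\xi,\zeta)=R_{i\bar jk\bar l}\,\xi^{i}\bar\xi^{j}\zeta^{k}\bar\zeta^{l}$, so that $S(\omega)=\sum_{i,j}R^{\omega}(e_{i},e_{j})$ in a unitary frame. For two K\"ahler forms there is the well-known inequality (compare \cite{Wu})
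\begin{equation}\label{eq:sum}
R^{\omega+\omega'}(\xi,\zeta)\leq R^{\omega}(\xi,\zeta)+R^{\omega'}(\xi,\zeta).
\end{equation}
Indeed, in normal co-ordinates for $\omega+\omega'$ the quadratic term vanishes on the left, and the quadratic terms on the right are non-negative.

Let $b>0$ be a regular value of $\rho$. On $\{\rho<b\}$ put
$$ \ell=-\log(b-\rho),\qquad\theta=\ddc\ell=\frac{\ddc\rho}{b-\rho}+i\partial\ell\wedge\overline{\partial}\ell . $$
This is a K\"ahler form where $0<\rho<b$. By a local calculation of Klembeck \cite{K} (see also \cite{CY}, Section 1), its curvature tensor is $-(\theta_{i\bar j}\theta_{k\bar l}+\theta_{i\bar l}\theta_{k\bar j})$ plus a term whose norm with respect to $\theta$ tends to zero as $\rho\rightarrow b$. So for any $b'<b$ sufficiently close to $b$,
\begin{equation}\label{eq:neg}
R^{\theta}(\xi,\zeta)\leq-\tfrac{1}{2}\vert\xi\vert_{\theta}^{2}\,\vert\zeta\vert_{\theta}^{2}\quad\mbox{on }\{b'\leq\rho<b\}.
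\end{equation}

\begin{lem}\label{lem:collar}
For any K\"ahler form $\omega$ on $X$ there is a constant $C$ such that
$$ S(\omega+\epsilon\theta)\leq S(\omega)+C\epsilon $$
on $\{b'\leq\rho<b\}$, for all $\epsilon>0$.
\end{lem}

At a given point choose a unitary frame $e_{i}$ for $\omega+\epsilon\theta$ in which $\omega$ is diagonal. Put $x_{i}=\epsilon\vert e_{i}\vert_{\theta}^{2}\in(0,1)$, so that $\vert e_{i}\vert_{\omega}^{2}=1-x_{i}$, and let $x=\sum x_{i}$. Write
$$ R^{\omega}(e_{i},e_{j})=(1-x_{i})(1-x_{j})B_{ij}. $$
The $B_{ij}$ are bisectional curvatures of $\omega$. They are bounded on $X_{b}$ and their sum is $S(\omega)$. Since $0\leq1-(1-x_{i})(1-x_{j})\leq x_{i}+x_{j}$, the inequalities (\ref{eq:sum}) and (\ref{eq:neg}) give
$$ S(\omega+\epsilon\theta)\leq S(\omega)+C_{1}x-\frac{x^{2}}{2\epsilon}\leq S(\omega)+\frac{C_{1}^{2}}{2}\,\epsilon, $$
where $C_{1}$ depends only on $n$ and the curvature of $\omega$ on $X_{b}$.

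\subsection{The induction}

We now prove Theorem \ref{thm:complete}. Choose $0<a_{1}<b_{1}<a_{2}<b_{2}<\dots$ so that the shells $Y_{j}=\{a_{j}\leq\rho\leq b_{j}\}$ lie in $O$. Choose a smooth function $h_{1}\leq h$ which equals $h$ on $K$ and outside $O$, and is strictly less than $h$ on every shell. By Theorem \ref{thm:main} there is a K\"ahler form $\omega_{1}=\omega+\ddc\psi_{0}$ with scalar curvature $h_{1}$. We will construct smooth functions $h_{j}\leq h$ and K\"ahler forms $\omega_{j+1}=\omega_{j}+\ddc\psi_{j}$ on $X$ such that
\begin{enumerate}
\item $S(\omega_{j})=h_{j}$ near $X_{a_{j}}$;
\item $h_{j+1}=h_{j}$ outside $Y_{j}$;
\item the conditions (\ref{eq:conv}) hold with $t_{j}=a_{j}$;
\item every path crossing $Y_{j}$ has length at least $2$ for $\omega_{j+1}$.
\end{enumerate}

Suppose that we have $\omega_{j}$ and $h_{j}$. Note that $h_{j}=h_{1}<h$ on $Y_{j}$. By Proposition \ref{prop:step} we can change $\omega_{j}$, by a potential which is arbitrarily small on $X_{a_{j}}$, to a K\"ahler form $\omega'$ with $S(\omega')=h_{j}$ near $X_{b_{j}}$. Take $b=b_{j}$ in 5.1, with $b'>a_{j}$. Let $\chi$ be a smooth function which vanishes near $X_{a_{j}}$ and equals $1$ near $\{\rho\geq b'\}$, and put
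$$ \omega''=\omega'+\epsilon\,\ddc(\chi\ell)\quad\mbox{on }\{\rho<b_{j}\}. $$
This equals $\omega'$ near $X_{a_{j}}$, and it tends smoothly to $\omega'$ on $X_{b'}$ as $\epsilon\rightarrow0$. On the remaining collar it is $\omega'+\epsilon\theta$, and Lemma \ref{lem:collar} applies. We can therefore fix $\epsilon>0$ so that $\omega''$ is K\"ahler and
$$ S(\omega'')<h\quad\mbox{on }\{a_{j}\leq\rho<b_{j}\}. $$

On the collar $\omega''\geq\epsilon\, i\partial\ell\wedge\overline{\partial}\ell$, so $\ell$ has bounded gradient there. Since $\ell$ tends to infinity as $\rho\rightarrow b_{j}$, there is a $b''\in(b',b_{j})$ such that every path crossing $\{b'\leq\rho\leq b''\}$ has length at least $3$ for $\omega''$. Let $\chi'$ be a cut-off function with values in $[0,1]$, equal to $1$ near $X_{b''}$ and supported in $\{\rho<b_{j}\}$. Set
$$ h_{j+1}=\chi'S(\omega'')+(1-\chi')h_{j}. $$
Then $h_{j+1}\leq h$, the second condition holds, and $S(\omega'')=h_{j+1}$ near $X_{b''}$.

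Use Lemma \ref{lem:extend} to extend the potential $\epsilon\chi\ell$ from a neighbourhood of $X_{b''}$ over $X$. Then apply Proposition \ref{prop:step}, for the function $h_{j+1}$, to pass from $X_{b''}$ to $X_{a_{j+1}}$. Call the result $\omega_{j+1}$. If the approximations in the two uses of that Proposition are close enough, all four conditions hold.

The $\omega_{j}$ converge to a K\"ahler form $\omega+\ddc\phi$. The $h_{j}$ are eventually constant on each compact set, and their limit is the scalar curvature of this form. It is at most $h$, and equal to $h$ outside $O$. On $Y_{j}\subset X_{a_{j+1}}$ the limiting form is at least $\frac{1}{2}\omega_{j+1}$, so a path crossing $Y_{j}$ has length at least $1$. A path which leaves every compact set crosses all but finitely many of the shells, and hence has infinite length. So the metric is complete.

\subsection{An obstruction}

We finish by justifying the remark, made in the Introduction, that the inequality in Theorem \ref{thm:complete} cannot in general be replaced by equality. The argument is a simple form of the Schwarz lemma for volume forms (compare \cite{MY}).

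\begin{prop}
A bounded domain in $\bC^{n}$ has no complete K\"ahler metric with non-negative scalar curvature.
\end{prop}

Given such a metric $g$, put $v=\big(e^{\vert z\vert^{2}}/\det(g_{i\bar j})\big)^{1/2}$. Then
$$ 2\Delta\log v=\sum_{i}g^{i\bar i}+S>0, $$
so $v$ is positive and strictly subharmonic. The integral of $v^{2}$ with respect to $g$ is a constant multiple of the Euclidean integral of $e^{\vert z\vert^{2}}$ over the domain, which is finite. But Yau proved that a non-negative subharmonic function in $L^{2}$ on a complete Riemannian manifold is constant \cite{Y}. This is a contradiction.

\section{Appendix: the linearised equation}

The following lemma is of a standard type. We include the proof because the absence of a cokernel is essential in Proposition \ref{prop:ift}.

\begin{lem}\label{lem:linear}
Let $M$ be a K\"ahler manifold with no compact component and $\Omega\subset M$ a relatively compact open set with smooth boundary. Then the operator $L:W^{4,p}(\Omega)\rightarrow L^{p}(\Omega)$ defined by (\ref{eq:lin}) has a bounded right inverse.
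\end{lem}

Choose a smoothly bounded, relatively compact open set $\Omega'$ containing $\overline{\Omega}$. Every component of $\Omega'$ has non-empty boundary, and so meets $\Omega'\setminus\overline{\Omega}$. The principal part of $L$ is $-\Delta^{2}$. By the $L^{p}$ theory of the Dirichlet problem \cite{ADN}, the map
$$ L:W^{4,p}(\Omega')\cap W^{2,p}_{0}(\Omega')\rightarrow L^{p}(\Omega') $$
is Fredholm. Its range is the annihilator of a finite-dimensional space ${\cal N}$ of solutions of $L^{*}v=0$, which are smooth in $\Omega'$. On this range it has a bounded right inverse $R'$.

Elements of ${\cal N}$ have the unique continuation property. To see this, note that $L^{*}+\Delta^{2}$ has order two. So if $L^{*}v=0$ then, in local real co-ordinates, the vector-valued function
$$ {\bf v}=(v,\partial_{1}v,\dots,\partial_{2n}v,\Delta v) $$
satisfies $\vert\Delta{\bf v}\vert\leq C(\vert{\bf v}\vert+\vert\nabla{\bf v}\vert)$, with $\Delta$ acting on each component. By Aronszajn's theorem \cite{Ar}, a solution of such an inequality on a connected open set which vanishes on a non-empty open subset is identically zero. Hence no non-zero element of ${\cal N}$ vanishes on $\Omega'\setminus\overline{\Omega}$.

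It follows that, for a basis $v_{i}$ of ${\cal N}$, there are smooth functions $w_{j}$ with compact support in $\Omega'\setminus\overline{\Omega}$ such that $\int v_{i}w_{j}=\delta_{ij}$. Given $f\in L^{p}(\Omega)$, extend it by zero and put
$$ \tilde f=f-\sum_{i}\Big(\int fv_{i}\Big)w_{i}. $$
Then $\tilde f$ annihilates ${\cal N}$ and equals $f$ on $\Omega$. The restriction of $R'\tilde f$ to $\Omega$ defines the required right inverse.

\end{document}
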